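\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\dive}{\operatorname{div}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\zz}{\mathbf{z}}

\title[Sharp graphical estimates for self-shrinkers]{Sharp Graphical Estimates and Ends of Two-dimensional Self-shrinkers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove a sharp local graphical theorem for self-shrinking surfaces far from the origin. It holds for immersions in any codimension, replaces smallness of the mean curvature by the absence of critical points of $|\xx|$, and allows the total curvature to grow like $|\xx|^{1/2}$. The resulting curvature bound and graphical radius have optimal order, and the examples showing this answer a question of L.~Wang in the negative. By the same method we show that every end of a properly immersed self-shrinking surface of finite topology in $\RR^N$ is smoothly asymptotic to a cone away from finitely many rays. We also show, with no topological assumption, that bounded mean curvature implies bounded second fundamental form.
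\end{abstract}
\maketitle

\section{Introduction}
An immersed surface $\xx\colon\Sigma\to\RR^N$, $N\geq3$, is a \textit{self-shrinker} if its mean curvature vector $\HH=\Delta\xx$ satisfies
\begin{equation}\label{eqn:shrinker}
\HH=-\tfrac12\xx^\perp.
\end{equation}
Equivalently, $\{\sqrt{-t}\,\Sigma\}_{t<0}$ is a mean curvature flow, or $\Sigma$ is minimal for the metric $e^{-|\xx|^2/4}\delta_{ij}$. We write $A$ for the second fundamental form and $\Sigma\cap U$ for $\xx^{-1}(U)$. Components, paths and integrals are always taken in the domain of the immersion.

By the work of Huisken \cite{Hu} and Ilmanen \cite{I1}, self-shrinkers model the singularities of the flow, and their ends describe the surface near a singular point at the singular time. Ilmanen \cite{I2} conjectured that each end of an embedded self-shrinker in $\RR^3$ is smoothly asymptotic to a regular cone or to a round cylinder. Wang \cite{W2} proved this for finite topology. See also the compactness theorem of Sun--Wang \cite{SW} and the multiplicity one theorem of Bamler--Kleiner \cite{BK}, which likewise concern embedded surfaces in $\RR^3$. The analytic core of Wang's proof is the following result, the main theorem of \cite{W1}.

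\begin{theorem}[Wang]\label{thm:wang}
For $\kappa>0$ and $\delta\in(0,1)$ there are $\epsilon_0,r_0,R_0>0$, depending on $\kappa$ and $\delta$, with the following property. Let $|\xx_0|\geq R_0$, and let $\Sigma\ni\xx_0$ be a self-shrinker properly embedded in $B_1(\xx_0)\subset\RR^3$ with $|\HH|<\epsilon_0|\xx|$ and $\int_\Sigma|A|^2<\kappa$. Then the component of $\Sigma\cap B_{r_0}(\xx_0)$ through $\xx_0$ is a graph over part of $T_{\xx_0}\Sigma$ with gradient at most $\delta$.
\end{theorem}

It reappears as \cite[Theorem 1.4]{W2}, with $|A|$ in place of $|\HH|$ in the pointwise hypothesis. There Wang asks whether the Hessian of the graph is bounded independently of $\xx_0$ \cite[Remark 1.5]{W2}.

Every self-shrinker satisfies $|\HH|\leq|\xx|/2$, with equality exactly at the critical points of $|\xx|^2$. Our main theorem requires only that this inequality be strict.

\begin{theorem}\label{thm:main}
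There are $\epsilon,c,C,R_0>0$, depending only on $N$, with the following property. Let $|\xx_0|\geq R_0$ and $0<\kappa\leq\epsilon|\xx_0|^{1/2}$. Let $\Sigma$ be a self-shrinker properly immersed in $B_1(\xx_0)\subset\RR^N$ such that
\begin{equation}\label{eqn:strict}
|\HH|<\tfrac12|\xx|\quad\mbox{on $\Sigma$},\quad\mbox{and}
\end{equation}
\begin{equation}\label{eqn:total}
\int_\Sigma|A|^2\leq\kappa.
\end{equation}
Then:
\begin{enumerate}
\item $|A|^2\leq C\kappa|\xx_0|^{1/2}$ on $\Sigma\cap B_{1/2}(\xx_0)$;
\item if $\xx(p)=\xx_0$, $\delta\in(0,1)$ and $r_0=c\min\{1,\delta^2/\kappa\}$, then the component of $\Sigma\cap B_{r_0}(\xx_0)$ through $p$ is a graph over part of $T_p\Sigma$ with gradient at most $\delta$.
\end{enumerate}
\end{theorem}

In particular, Theorem \ref{thm:wang} holds with $\epsilon_0=1/2$, without embeddedness and in every codimension. Both conclusions have optimal order, and \eqref{eqn:strict} cannot be omitted.

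\begin{proposition}\label{prop:sharp}
Let $N=3$. There are $c_1,C_1>0$ such that the following hold.
\begin{enumerate}
\item For $R\geq C_1$ and $0<\kappa\leq c_1R^{1/2}$ there are a point $\xx_0$ with $R\leq|\xx_0|\leq R+1$ and a self-shrinker $\Sigma\ni\xx_0$, properly embedded in $B_1(\xx_0)$, which satisfies \eqref{eqn:strict}, \eqref{eqn:total} and
\[
c_1\kappa R^{1/2}\leq|A(\xx_0)|^2\leq\sup_\Sigma|A|^2\leq C_1\kappa R^{1/2}.
\]
For this surface and $\delta=c_1\kappa^{1/2}R^{-1/4}$, the graphical conclusion of Theorem \ref{thm:main} fails at a radius not exceeding $C_1\delta^2/\kappa$.
\item For $R>0$ and $r_0\in(0,1)$ there are a point $\xx_0$ with $|\xx_0|>R$ and a self-shrinker $\Sigma$, properly immersed in $B_1(\xx_0)$ with $\int_\Sigma|A|^2<9\pi$, such that a component of $\Sigma\cap B_{r_0}(\xx_0)$ through $\xx_0$ is not a graph with gradient at most $1$.
\end{enumerate}
\end{proposition}

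Fixing $\kappa$ and letting $R\to\infty$ in (1) answers Wang's question. The Hessian is not uniformly bounded, and its largest possible growth rate is $|\xx_0|^{1/4}$. We do not claim that the restriction $\kappa\leq\epsilon|\xx_0|^{1/2}$ is optimal.

From \cite{W1} we take the idea that the radial direction of a self-shrinker scales like time. The iteration used there needs small mean curvature, and we replace it by two steps. A flux inequality shows that distinct sheets cannot merge unless $\int|\HH|^2$ is large. White's regularity theorem \cite{Wh} is then applied to one sheet at a time. Related estimates under smallness of a scale invariant curvature integral are due to Ding \cite{Di} for self-shrinkers and to Han \cite{Ha} for translators. Here $\int|A|^2$ need not be small, or even bounded as $|\xx_0|\to\infty$.

The method has two applications to ends. The first is a counterpart of the asymptotic theorem of \cite{W2} which needs neither embeddedness nor codimension one, and assumes nothing about the curvature.

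\begin{theorem}\label{thm:ends}
Let $M$ be an end of a properly immersed self-shrinking surface of finite topology in $\RR^N$. There is a finite set $S\subset\Sph^{N-1}$ such that:
\begin{enumerate}
\item $|\xx||A|$ is bounded on the part of $M$ where $\xx/|\xx|$ lies in any given compact subset of $\Sph^{N-1}\setminus S$;
\item as $\lambda\to\infty$, the immersions $\lambda^{-1}M$ converge locally smoothly, away from the origin and the rays through $S$, to the cone over an immersed curve in $\Sph^{N-1}\setminus S$. This curve has finitely many components, finite length and finite total curvature.
\end{enumerate}
\end{theorem}

For a cylindrical end, $S$ is one point and the curve is empty. We do not know whether both can be nonempty. They cannot when the mean curvature is bounded.

\begin{theorem}\label{thm:bmc}
Let $\Sigma$ be a self-shrinking surface properly immersed in $\RR^N$ with $|\HH|\leq H_0$. Then $|A|\leq C(1+H_0)$ wherever $|\xx|\geq C(1+H_0)$, with $C=C(N)$. Moreover $\Sigma$ has finite topology, and each end $M$ satisfies one of the following:
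\begin{enumerate}
\item $\lambda^{-1}M$ converges locally smoothly, away from the origin, to the cone over a closed immersed curve;
\item there is a unit vector $\vv$ such that every sequence $\lambda_i\to\infty$ has a subsequence along which $M-\lambda_i\vv$ converges locally smoothly to $\RR\vv\times\gamma$. Here $\gamma$ is a closed self-shrinking plane curve, possibly multiply covered.
\end{enumerate}
\end{theorem}

In particular $A$ is bounded. This was shown in \cite[Theorem 1.6]{W1} for embedded surfaces in $\RR^3$ whose genus is uniformly bounded in balls of radius $2$.

\section{Proof of Theorem \ref{thm:main}}
At distance $R$ from the origin, the curves $\{|\xx|=t\}$ in $\Sigma$ behave roughly like a curve shortening flow, and a unit of radial distance corresponds to a time of order $1/R$. So we work in radial tubes of width about $R^{-1/2}$. Lemma \ref{lem:good} lets us find a level on which all the curves in such a tube are nearly straight. Lemma \ref{lem:pseudo} bounds the curvature of any piece of $\Sigma$ that issues from a single nearly straight curve. Lemma \ref{lem:flux} is used to keep the pieces that issue from different curves apart. These are combined in Lemma \ref{lem:local}.

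In this section $c,C$ denote positive constants that depend only on $N$. Put
\[
r=|\xx|,\qquad\omega=\xx/r,\qquad f=r^2/4,\qquad h=|\HH|,
\]
and let $\nu=\nabla r/|\nabla r|$ where this is defined. From \eqref{eqn:shrinker} and its derivative,
\begin{equation}\label{eqn:basic}
|\nabla r|^2=1-\frac{4h^2}{r^2},\qquad\nabla^2f=\frac g2-\la A,\HH\ra,\qquad\nabla^\perp\HH=A(\nabla f,\cdot).
\end{equation}
Hence $|\nabla f|^2=f-h^2$ and $\Delta f=1-h^2$. Together with the Codazzi equation, this gives
\begin{gather}
\Delta\log r=-2(r^2-4)r^{-4}h^2,\label{eqn:log}\\
\Delta^\perp\HH-\nabla^\perp_{\nabla f}\HH=\tfrac12\HH-\la A_{ij},\HH\ra A_{ij}.\label{eqn:simons}
\end{gather}
By \eqref{eqn:basic}, the geodesic curvature $k_g$ of a regular level curve of $r$ and its curvature $k$ in $\RR^N$ satisfy
\begin{equation}\label{eqn:level}
|k_g|\leq C\,\frac{1+h|A|}{r|\nabla r|},\qquad|k|\leq C\,\frac{|A|+r^{-1}}{|\nabla r|}.
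\end{equation}
The total curvature of a curve means $\int|k|$.

Let $p\in\Sigma$ have $r(p)\geq4$, and suppose that $\Sigma$ is properly immersed, without boundary, near the closed ball of radius $1/r(p)$ about $\xx(p)$. We call $p$ \emph{good} if the integral of $|A|^2$ over that ball is at most $\epsilon_1$, and \emph{bad} otherwise. The next lemma fixes $\epsilon_1$. It combines the argument of Choi--Schoen \cite{CS} with an $L^1$ form of \cite[Lemma 2.1]{W1}.

\begin{lemma}\label{lem:good}
There is $\epsilon_1=\epsilon_1(N)>0$ such that at every good point $p$,
\[
|\nabla r|(p)\geq\tfrac12\qquad\mbox{and}\qquad|A(p)|\leq Cr(p)^2\int_{D_p}h,
\]
where $D_p$ is the intrinsic ball of radius $1/(10r(p))$ about $p$. Moreover, the intrinsic ball of radius $1/(2r(p))$ about $p$ has area at most $Cr(p)^{-2}$.
\end{lemma}

\begin{proof}
Let $R=r(p)$ and use the coordinate $\zz=R(\xx-\xx(p))$. Equation \eqref{eqn:shrinker} becomes $\HH=-\frac12(\omega(p)+R^{-2}\zz)^\perp$ in $\bar B_1$. By the Schauder estimates for local graphs, a bound $|A|\leq1/d$ on a ball of radius $d$ in $B_1$ implies $|\nabla^jA|\leq C_jd^{-1-j}$ on the concentric ball of radius $d/2$.

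Let $(1-|\zz|)|A|$ attain its maximum at $q$, and suppose that the maximum is at least $1/10$. For $d=1/(20|A(q)|)$ we have $|A|\leq2|A(q)|$ in $B_d(\zz(q))$. The bound on $\nabla A$ then gives $|A|\geq|A(q)|/2$ on an intrinsic disk of radius $cd$, so $\int|A|^2\geq c$. This is impossible if $\epsilon_1$ is small.

Thus $(1-|\zz|)|A|<1/10$. This gives the area bound and, by \eqref{eqn:basic}, the bound on $\nabla r$. It also makes \eqref{eqn:simons} a linear elliptic system for $\HH$ whose coefficients are uniformly smooth at the scale $1/R$. In the original coordinates the interior estimate reads
\[
h(p)+R^{-1}|\nabla^\perp\HH|(p)\leq CR^2\int_{D_p}h.
\]
On a surface $|A|\leq C(h+|A(\nu,\cdot)|)$, and $|A(\nu,\cdot)|\leq4R^{-1}|\nabla^\perp\HH|$ at $p$ by \eqref{eqn:basic}. The lemma follows.
\end{proof}

The next lemma is a pseudolocality statement in the spirit of \cite{INS}, except that the initial datum is a single curve. Given $a,\theta>0$, define
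\[
\sigma(t)=\theta^{-2}(a^{-2}-t^{-2}).
\]

\begin{lemma}\label{lem:pseudo}
There are $\Lambda>1$ and $\eta\in(0,1/10)$, depending only on $N$, with the following property. Let $\vv$ be a unit vector and let $\Lambda a^{-2}\leq\theta\leq a^{-1}$. Let $\Sigma'$ be a smooth self-shrinker with boundary $\partial\Sigma'=\Sigma'\cap\{r=a\}$, properly immersed in
\[
\mathcal T=\{r\geq a,\ \sigma(r)<1,\ |\omega-\vv|<\Lambda\theta\}.
\]
Suppose that $\partial\Sigma'$ is a part, possibly empty, of one arc which is immersed in $\{r=a\}$ and has total curvature at most $\eta$. Then
\[
|A|\leq\frac C{r\theta}\quad\mbox{on }\Sigma'\cap\{|\omega-\vv|\leq\theta,\ \tfrac14\leq\sigma(r)\leq\tfrac34\}.
\]
If $\theta=a^{-1}$, the restriction $\sigma(r)\leq3/4$ can be dropped.
\end{lemma}

\begin{proof}
Let $\Phi=(4\pi(s_0-s))^{-1}\exp(-|\zz-\zz_0|^2/(4(s_0-s)))$. White's theorem \cite{Wh} provides $\epsilon_W,C_W>0$, depending on $N$, such that the following holds. Let $M_s$ be a smooth mean curvature flow of surfaces, properly immersed in $B_4$ for $1/8\leq s\leq s_*$, where $1/4\leq s_*\leq1$. If
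\begin{equation}\label{eqn:white}
\int_{M_s\cap B_4}\Phi\leq1+\epsilon_W\quad\mbox{for all $\zz_0\in B_4$ and $\tfrac18\leq s<s_0\leq s_*$},
\end{equation}
then $|A|\leq C_W$ on $M_{s_*}\cap B_2$. Fix $L>5$ with $(1-24/L^2)^{-3}<1+\epsilon_W$.

Suppose that the lemma, with $C=C_W$, fails at points $p$ in a sequence of examples with $\Lambda\to\infty$ and $\eta\to0$. Then $a^2\theta\to\infty$ and $\theta\to0$. Put $s_*=\sigma(r(p))$ and
\[
M_s=\theta^{-1}(\lambda(s)\Sigma'-\vv),\qquad\lambda(s)=(a^{-2}-\theta^2s)^{1/2},\qquad-1\leq s\leq s_*.
\]
This is a mean curvature flow with moving boundary. The point $p$ gives a point of $M_{s_*}\cap\bar B_1$ with curvature $r(p)\theta|A(p)|>C_W$. So it suffices to verify the hypotheses of White's theorem.

A point $\zz\in B_L$ at time $s$ corresponds to $\xx=(\vv+\theta\zz)/\lambda(s)$. For this point $|\omega-\vv|\leq2L\theta$ and, as $\lambda^2\leq2a^{-2}$,
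\[
\sigma(r)=s+\theta^{-2}\lambda^2(1-|\vv+\theta\zz|^{-2})=s+o(1).
\]
When $\theta=a^{-1}$ the condition $\sigma(r)<1$ is automatic. Hence in both cases the flow is proper in $B_L$, the set $M_{-1}\cap B_L$ is empty, and $\partial M_s$ meets $B_L$ only at times $s=o(1)$.

The boundary moves orthogonally to itself with speed $\beta=a\theta/(2\lambda)\to\infty$, and it sweeps out a rescaled cone $\mathcal C$. Let $\gamma$ be the given arc, and parametrize $\tilde\gamma=\theta^{-1}(\gamma/a-\vv)$ by arclength $\ell$. Then $\mathcal C$ is part of the surface
\[
(\ell,u)\mapsto\tilde\gamma(\ell)+u(\vv+\theta\tilde\gamma(\ell)).
\]
The tangent $\tilde\gamma'$ oscillates by at most $\eta$ and is orthogonal to $\vv+\theta\tilde\gamma$. So in $B_L$ this map is within $o(1)$ in $C^1$ of an isometric parametrization of part of a plane.

The function $\varphi=(1-L^{-2}(|\zz|^2+4s+4))_+^3$ vanishes outside $B_L$ and is a subsolution of the heat equation on the flow. Huisken's computation \cite{Hu,Ec} shows that, under normal motion,
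\[
\partial_s(\varphi\Phi\,d\mu)\leq\dive(\Phi\nabla\varphi-\varphi\nabla\Phi)\,d\mu.
\]
Since $s_0\geq1/8$, the function $\Phi$ and its derivatives are uniformly bounded near time $0$. Integrating from time $-1$ to $s\in[1/8,s_0)$ therefore gives
\[
\int_{M_s}\varphi\Phi\leq\int_{-1}^s\int_{\partial M_{s'}\cap B_L}(\beta\Phi+C)\,ds'
=\int_{\mathcal C\cap B_L}\bigl(\Phi(\cdot,0)+o(1)\bigr)\leq1+o(1),
\]
uniformly in $\zz_0$, $s_0$ and $s$. By the choice of $L$ this implies \eqref{eqn:white}.
\end{proof}

\begin{lemma}\label{lem:flux}
Let $\vv$ be a unit vector, $a\geq4$ and $\Theta\geq a^{-2}$. Let $\phi\in[0,1]$ be a smooth function of $|\omega-\vv|$ which vanishes where $|\omega-\vv|\leq\Theta$, equals $1$ where $|\omega-\vv|\geq2\Theta$, and has Euclidean gradient $|D\phi|\leq2/(\Theta r)$. On a self-shrinker define
\[
V=\phi^2w\nabla\log r,\qquad w=1+\Theta^{-2}(a^{-2}-r^{-2}).
\]
Then $\dive V\geq-44h^2/r^2$ wherever $1\leq w\leq2$.
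\end{lemma}

\begin{proof}
Since $\la D\phi,\xx\ra=0$, we have $\la\nabla\phi,\nabla\log r\ra=2\la D\phi,\HH\ra/r^2$. By \eqref{eqn:basic} and \eqref{eqn:log},
\[
\dive V\geq\frac{2\phi^2}{\Theta^2r^4}\left(1-\frac{4h^2}{r^2}\right)-\frac{16\phi h}{\Theta r^3}-\frac{4h^2}{r^2}.
\]
Now use $\Theta r^2\geq1$ and $16\phi h/(\Theta r^3)\leq2\phi^2/(\Theta^2r^4)+32h^2/r^2$.
\end{proof}

For the rest of this section $\Sigma$ is as in Theorem \ref{thm:main}, $R=|\xx_0|$ and $\theta=R^{-3/2}/2$. For $\yy\in B_{1/2}(\xx_0)$ let
\[
Q(\yy)=\left\{\bigl|r-|\yy|\bigr|\leq\tfrac1{50},\ \bigl|\omega-\yy/|\yy|\bigr|\leq\theta\right\},\qquad E(\yy)=\int_{\Sigma\cap Q(\yy)}|A|^2.
\]

\begin{lemma}\label{lem:local}
If $\epsilon$ is small and $R_0$ is large, depending only on $N$, then at every point of $\Sigma$ lying over $\yy\in B_{1/2}(\xx_0)$,
\begin{equation}\label{eqn:local}
|A|^2\leq CR^{1/2}E(\yy)\qquad\mbox{and}\qquad|A(\nu,\cdot)|^2\leq CR^{-1/2}E(\yy).
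\end{equation}
\end{lemma}

\begin{proof}
Let $\vv=\yy/|\yy|$ and $\Theta=\Lambda\theta$. We work in the region where $|r-|\yy||\leq1/8$ and $|\omega-\vv|<4\Theta$. It lies in $B_{3/4}(\xx_0)$ when $R$ is large.

\emph{Step 1: choice of a level.} By Vitali's covering lemma, the bad points in this region are covered by at most $\kappa/\epsilon_1$ balls of radius $C/R$. Thus the values of $r$ at bad points have measure at most $C\kappa/R$. The values of $|\omega-\vv|$ at bad points have measure at most $C\kappa/R^2\leq\Theta/2$. By the coarea formula we can choose $a\in[|\yy|-\frac1{15},|\yy|-\frac1{17}]$ such that all points of
\[
\Gamma=\Sigma\cap\{r=a,\ |\omega-\vv|<4\Theta\}
\]
are good and $\int_\Gamma|A|^2\leq C\kappa$.

By \eqref{eqn:level} and the Cauchy--Schwarz inequality, any arc in $\Gamma$ of length at most $20a\Theta$ has total curvature at most
\[
C(\kappa R^{-1/2})^{1/2}+CR^{-3/2}\leq\eta.
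\]
Such an arc cannot close up. Nor can its length equal $20a\Theta$, since the image of $\Gamma$ has diameter at most $8a\Theta$. So every component of $\Gamma$ is an arc of total curvature at most $\eta$.

Let $\mathcal T$ be the tube of Lemma \ref{lem:pseudo}. Since $\sigma(t)=(8+o(1))(t-a)$ for $|t-R|\leq1$, this tube lies in our region, and $1/4\leq\sigma(r)\leq3/4$ on $Q(\yy)$.

\emph{Step 2: sheets do not merge.} Let $\gamma\colon[0,1]\to\Sigma\cap\mathcal T$ be a path with endpoints on $\Gamma$. We claim that the endpoints lie in the same component of $\Gamma$.

By \eqref{eqn:strict}, the vector field $\nabla r/|\nabla r|^2$ is smooth on $\Sigma$. Consider the set of those $u$ for which the backward flow line from $\gamma(u)$ reaches $\{r=a\}$ within $\{|\omega-\vv|<3\Theta\}$. This set is open and contains $0$. If it is all of $[0,1]$, then the flow carries $\gamma$ to a path in $\Gamma$, and the claim holds.

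Otherwise let $u_0$ be the least element of its complement. By properness and continuous dependence, the backward flow line from $\gamma(u_0)$ reaches $\{r=a\}$ within $\{|\omega-\vv|\leq3\Theta\}$. It meets $\{|\omega-\vv|=3\Theta\}$ at some level $r=t$. Deform $\gamma|_{[0,u_0]}$ by flowing the points with $r>t$ back to the level $t$ and fixing the others. We obtain a continuous path from $\gamma(0)$ to $\{|\omega-\vv|=3\Theta\}$, and its part in $\{|\omega-\vv|\geq\Theta\}$ lies in the level $t$. So this path contains an embedded arc $\beta\subset\{r=t\}$ which lies in and crosses $\{2\Theta\leq|\omega-\vv|\leq3\Theta\}$.

Let $V$ be the field of Lemma \ref{lem:flux}. At good points of $\beta$ we have $|V|\geq1/(2r)$, while $|\omega-\vv|$ changes along $\beta$ at a rate of at most $1/r$. The bound on the bad values in Step 1 gives $\int_\beta|V|\geq\Theta/4$.

Every forward flow line from $\beta$ reaches $\gamma$. Stop each one when it first meets $\{|\omega-\vv|\leq\Theta\}$, and let $D$ be the union of these disjoint segments. We have $1\leq w\leq2$ on $D$. The field $V$ is tangent to the segments and vanishes at their far ends. Integrating $\dive V$ along each segment, in the coordinates given by the flow, yields
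\[
\frac\Theta4\leq\int_\beta|V|=-\int_D\dive V\leq44\int_\Sigma\frac{h^2}{r^2}\leq C\epsilon R^{-3/2}.
\]
This is false for small $\epsilon$, which proves the claim.

Thus Lemma \ref{lem:pseudo} applies to each component of $\Sigma\cap\mathcal T$, and
\begin{equation}\label{eqn:rough}
|A|\leq CR^{1/2}\quad\mbox{on }\Sigma\cap Q(\yy).
\end{equation}

\emph{Step 3: improving the bound.} Let $\rho=R^{-1/2}/10$ and consider the flow $\sqrt{-t}\,\Sigma$ in $B_\rho(\yy)\times[-1-\rho^2,-1]$. Only points of $\Sigma\cap Q(\yy)$ enter this cylinder, so $|A|\leq C/\rho$ there by \eqref{eqn:rough}. The interior estimates for the flow bound all derivatives of $A$ at the scale $\rho$ in a smaller cylinder. We may then read $(\nabla_t-\Delta)A=A*A*A$ as a linear parabolic system for $A$. At time $-1$, over $\yy$, we get
\[
|A|^2+\rho^2|\nabla A|^2\leq C\rho^{-4}\int_{-1-\rho^2}^{-1}\int_{\sqrt{-t}\,\Sigma\cap B_\rho(\yy)}|A|^2\,dt.
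\]
The inner integral is scale invariant. A given $\xx$ satisfies $\sqrt{-t}\,\xx\in B_\rho(\yy)$ only during a time $C\rho/R$; the same observation is used for translators in \cite[Proposition 2.4]{Ha}. So the right side is at most $C\rho^{-3}R^{-1}E(\yy)$, which gives the first estimate in \eqref{eqn:local}. By \eqref{eqn:rough} and \eqref{eqn:basic} we have $|\nabla f|\geq R/4$. Hence $|A(\nu,\cdot)|\leq C|\nabla A|/R$, which gives the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) is contained in Lemma \ref{lem:local}. For part (2) we may assume $\delta\leq1/100$, after changing $c$. Choose orthonormal coordinates $(z_1,z_2)$ on $T_p\Sigma$, centered at $p$, with first axis along $\nu(p)$. Let $d\leq1/4$ be maximal such that a neighborhood $G$ of $p$ is a graph over $\{|z_1|+|z_2|<d\}$ with gradient at most $\delta$.

By part (1) and \eqref{eqn:basic}, $|\nu-\xx_0/R|\leq CR^{-1/2}$ on $G$. So $\nu$ and a unit tangent field $\tau$ to the level curves of $r$ project to within $1/10$ of the two coordinate vectors.

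Let $\beta\subset G$ be an integral curve of $\tau$, of length $\ell$. It lies on a sphere and is a Lipschitz graph over the $z_2$-axis. Hence, for each fixed $\xx$, the set of $\yy\in\beta$ with $\xx\in Q(\yy)$ has length at most $CR^{-1/2}$. By \eqref{eqn:local} and Fubini's theorem,
\[
\int_\beta|A|^2\leq CR^{1/2}\int_\beta E(\yy)\leq C\kappa.
\]
So the tangent plane changes by at most $C(\kappa\ell)^{1/2}$ along $\beta$. By the second estimate in \eqref{eqn:local}, the same holds along an integral curve of $\nu$ of length $\ell\leq1$.

Given $q\in G$, follow $\pm\tau$ to $\{z_2=0\}$, then $\pm\nu$ to $\{z_1=0\}$, and keep alternating. The quantity $|z_1|+|z_2|$ decreases along the way, so the path stays in $G$. Each segment after the first reduces this quantity by a factor of at least $9$. Thus the path converges to $p$, and its $j$th segment has length at most $C9^{-j}d$. Summing, we find that $T_q\Sigma$ and $T_p\Sigma$ differ by at most $C(\kappa d)^{1/2}$.

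If $d<2c\min\{1,\delta^2/\kappa\}$ with $c$ small, then the gradient of the graph is at most $\delta/2$. The graph then extends over a larger square, contrary to the maximality of $d$. Hence $d\geq2r_0$. The boundary of $G$ therefore lies outside $B_{r_0}(\xx_0)$, and part (2) follows.
\end{proof}

\section{Applications to the ends of self-shrinkers}
We prove Theorem \ref{thm:ends} for any self-shrinker $M\cong\Sph^1\times[0,\infty)$ that is properly immersed in $\RR^N$. The topology of $M$ takes over the role of \eqref{eqn:strict}. The main task is to find level curves of bounded total curvature. Until the proof of Theorem \ref{thm:bmc}, constants may depend on $M$.

After removing a compact collar we may assume that $r>4$ on $M$. At a critical point of $f$ we have $\Delta f=1-f<0$, so $r$ has no interior local minimum. Hence, for a regular value $t>\max_{\partial M}r$, the compact planar surface $\{r\leq t\}$ is connected. Consequently $\{r\geq t\}$ consists of finitely many disks and one half-open annulus. We denote the annulus by $M_t$ and its boundary circle by $\Gamma_t$. Let $K=(h^2-|A|^2)/2$ be the Gauss curvature.

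The last estimate in the next lemma is a case of Ilmanen's local Gauss--Bonnet argument \cite[Theorem 3]{I1}.

\begin{lemma}\label{lem:energy}
For large regular values $t$,
\[
\int_{\{r=t\}}|\nabla r|\leq Ct,\qquad\operatorname{Area}\{r\leq t\}\leq Ct^2,\qquad\mbox{and}\qquad\int_M\frac{|A|^2}{r^2}<\infty.
\]
\end{lemma}

\begin{proof}
Integrating \eqref{eqn:log} over $\{r\leq t\}$ gives the first bound and shows that $\int_Mh^2/r^2<\infty$. The area bound follows from $1=|\nabla r|^2+4h^2/r^2$ and the coarea formula.

If $\{r=t\}$ has $m$ components, then $\chi(\{r\leq t\})=1-m$, and $2\pi m\leq\int_{\{r=t\}}|k|$ by Fenchel's theorem. The Gauss--Bonnet formula and \eqref{eqn:level} give
\[
\int_{\{r\leq t\}}|A|^2\leq\int_{\{r\leq t\}}h^2+C+C\int_{\{r=t\}}\frac{|A|+r^{-1}}{|\nabla r|}.
\]
Let $\zeta(t)=\min\{1,(2-t/T)_+\}$. Multiplying by $-(\zeta^2)'(t)$ and integrating in $t$, we get
\[
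\int\zeta(r)^2|A|^2\leq\int\zeta(r)^2h^2+C+\frac CT\int_{\{T\leq r\leq2T\}}\zeta(r)(|A|+T^{-1}).
\]
By Young's inequality and the area bound, $\int_{\{r\leq T\}}|A|^2\leq C+2\int_{\{r\leq2T\}}h^2$. Now divide by $T^2$ and sum over dyadic $T$.
\end{proof}

Under curve shortening flow the total curvature is nonincreasing \cite{Al}, and the limit curve on a surface has finitely many singular points \cite{An}. The following inequality is our substitute for that monotonicity.

\begin{lemma}\label{lem:div}
Let $s=r/2$ and
\[
u=\log\left(1+\frac hs\right),\qquad F=\left(1-\frac1f\right)\frac{h\nabla f}{s+h},\qquad Z=F-\nabla u.
\]
Then, in the sense of distributions,
\begin{equation}\label{eqn:div}
\dive Z\leq-K+\frac{2h^2}{r^2}+\frac{2h}{r^3}.
\end{equation}
\end{lemma}

\begin{proof}
First work where $h>0$. Let $B=\la A,\HH/h\ra$, so that $\operatorname{tr}B=h$. The other components of $A$ are trace free, so $K\leq\det B$. By \eqref{eqn:basic}, $\nabla h=B\nabla f$. By \eqref{eqn:simons} and Kato's inequality,
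\[
\Delta h-\la\nabla f,\nabla h\ra\geq\tfrac12h-|B|^2h.
\]
Let $P=h\nabla f-\nabla h=(hI-B)\nabla f$. Using $\Delta f=1-h^2$, $|\nabla f|^2=s^2-h^2$ and the Cayley--Hamilton theorem, we find
\[
\dive P\leq\tfrac12h-2h\det B,\qquad\la P,\nabla h\ra=(s^2-h^2)\det B.
\]
Since $\nabla s=\nabla f/(2s)$, we have
\[
Z=\frac P{s+h}-\frac{h\nabla f}{2s^2(s+h)}.
\]
The two terms satisfy
\begin{align*}
\dive\frac P{s+h}&\leq-\det B+\frac{h^2}{2s(s+h)}+\frac{\la\nabla h,\nabla f\ra}{2s(s+h)^2},\\
-\dive\frac{h\nabla f}{2s^2(s+h)}&=-\frac{\la\nabla h,\nabla f\ra}{2s(s+h)^2}-\frac{h(1-h^2)}{2s^2(s+h)}+\frac{h(3s+2h)(s-h)}{4s^4(s+h)}.
\end{align*}
The gradient terms cancel in the sum, leaving
\[
\dive Z\leq-\det B+\frac{h^2}{2s^2}+\frac{h(s-2h)}{4s^4}.
\]
This proves \eqref{eqn:div} on $\{h>0\}$.

The function $u$ is locally Lipschitz, and $|F|\leq h\leq2su$. Given a test function $\psi\geq0$, test the inequality with $\psi\chi_\delta(u)$, where $\chi_\delta(u)=\min\{1,(u/\delta-1)_+\}$. On the support of $\psi$,
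\[
-\la Z,\nabla\chi_\delta(u)\ra=\chi_\delta'(u)\left(|\nabla u|^2-\la F,\nabla u\ra\right)\geq-\tfrac14\chi_\delta'(u)|F|^2\geq-C_\psi\delta.
\]
Letting $\delta\to0$ gives the weak form of \eqref{eqn:div} with both integrals restricted to $\{h>0\}$. On $\{h=0\}$ we have $-K\geq0$, and $Z=0$ almost everywhere. So the restriction can be removed.
\end{proof}

\begin{lemma}\label{lem:curves}
There is a sequence $a_i\to\infty$ such that all points of $\{r=a_i\}$ are good and $\int_{\Gamma_{a_i}}|k|\leq C$.
\end{lemma}

\begin{proof}
A summable sequence $e_j\geq0$ has $\liminf je_j=0$. So by Lemma \ref{lem:energy} there is a sequence of dyadic $T\to\infty$ along which
\[
\int_{\{T\leq r\leq2T\}}|A|^2=o(T^2/\log T).
\]
For large such $T$ we can find $J=[t_0,t_1]\subset[T,2T]$ with
\begin{equation}\label{eqn:shell}
t_1-t_0=\frac{100\log T}T\qquad\mbox{and}\qquad\int_{\{t_0-1/T\leq r\leq t_1+1/T\}}|A|^2\leq\epsilon_1.
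\end{equation}
All points with $r\in J$ are good. Hence the curves $\Gamma_t$, $t\in J$, foliate a component $W$ of $\{r\in J\}$. By Lemma \ref{lem:energy} they have length at most $CT$.

Integrate \eqref{eqn:div} over the compact annulus between $\partial M$ and $\Gamma_t$, using a fixed cutoff near $\partial M$. The last two terms of \eqref{eqn:div} are integrable on $M$ by Lemma \ref{lem:energy}. The Gauss--Bonnet formula and \eqref{eqn:level} then give, for almost every $t\in J$,
\begin{equation}\label{eqn:fluxZ}
\int_{\Gamma_t}\la Z,\nu\ra\leq C+\int_{\Gamma_t}|k_g|\leq C+\frac CT\int_{\Gamma_t}|A|^2.
\end{equation}

Let $G(t)=\int_{\Gamma_t}u|\nabla r|$. This function is Lipschitz on $J$, and $G\leq CT$ because $0\leq u\leq\log2$. On $W$ we have
\[
\la F,\nu\ra\geq\tfrac38h|\nabla r|\geq\tfrac16Tu|\nabla r|,
\]
and $\Delta r\geq-2h^2/r$ by \eqref{eqn:log}. Thus \eqref{eqn:fluxZ} yields
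\[
G'(t)=\int_{\Gamma_t}\left(\partial_\nu u+\frac{u\Delta r}{|\nabla r|}\right)\geq\frac T6G(t)-C-\frac CT\int_{\Gamma_t}|A|^2.
\]
Integrate this inequality backward from $t_1$ and use \eqref{eqn:shell}. For $t\in[t_0,t_0+3/T]$ we obtain
\[
G(t)\leq CTe^{-T(t_1-t)/6}+C/T\leq C/T.
\]
As $h\leq ru$, it follows that $\int_{\Gamma_t}h\leq C$ for these $t$.

Let $W'=W\cap\{t_0+1/T\leq r\leq t_0+2/T\}$. For $p\in W'$ the ball $D_p$ lies in $W\cap\{r\leq t_0+3/T\}$. By the area bound in Lemma \ref{lem:good}, for each $q$ the set of $p\in W'$ with $q\in D_p$ has area at most $CT^{-2}$. The curvature bound in that lemma and Fubini's theorem now give
\[
\int_{W'}|A|\leq C\int_{W\cap\{r\leq t_0+3/T\}}h\leq\frac CT.
\]
So $\int_{\Gamma_a}|A|\leq C$ for some $a\in J$, and \eqref{eqn:level} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ends}]
Let $S$ be the set of unit vectors $\vv$ such that $r|A|$ is unbounded on $M\cap\{|\omega-\vv|<\Theta\}$ for every $\Theta>0$. Then (1) holds by definition, and we must show that $S$ is finite.

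Push the measure $|k|\,d\ell$ on $\Gamma_{a_i}$ forward to $\Sph^{N-1}$ by $\omega$. By Lemma \ref{lem:curves}, a subsequence of these measures converges weakly to a finite measure $\mu$. It suffices to prove that $\vv\notin S$ whenever $\mu(\{\vv\})<\eta$.

Choose $\Theta>0$ with $\mu(\bar B_{3\Theta}(\vv))<\eta$, and let $a=a_i$ be large. Then $a\Theta\geq\Lambda$, and every component of $\Gamma=\Gamma_a\cap\{|\omega-\vv|<3\Theta\}$ is an arc of total curvature less than $\eta$. Let $\Sigma'$ be a component of $M_a\cap\{|\omega-\vv|<\Theta\}$. We claim that $\partial\Sigma'$ lies in one component of $\Gamma$.

Join two points of $\partial\Sigma'$ by a simple arc $\gamma\subset\Sigma'$ that meets $\Gamma_a$ only at its ends. Since $M_a$ is a half-open annulus, $\gamma$ and an arc $\beta\subset\Gamma_a$ bound a compact disk $D\subset M_a$. The field $V$ of Lemma \ref{lem:flux} vanishes on $\gamma$, and $1\leq w\leq2$ on $M_a$. Hence
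\[
\int_\beta|V|=-\int_D\dive V\leq44\int_{\{r\geq a\}}\frac{h^2}{r^2}<\frac\Theta2
\]
for large $a$, by Lemma \ref{lem:energy}. All points of $\beta$ are good. If $\beta$ reached $\{|\omega-\vv|=3\Theta\}$, the left side would be at least $\Theta/2$. So $\beta\subset\Gamma$, which proves the claim.

Fix such an $a$, and apply Lemma \ref{lem:pseudo} with $\theta=1/a$ to each $\Sigma'\cap\mathcal T$. We get $r|A|\leq Ca$ on $M_a\cap\{|\omega-\vv|\leq1/a,\ r\geq2a\}$. Since $M\setminus M_a$ is precompact, $\vv\notin S$. Thus $S$ is finite.

For (2), let $U$ be the open cone over $\Sph^{N-1}\setminus S$. By (1), the curvature of the flow $\sqrt{-t}\,M$ is locally bounded in $U$, uniformly as $t\to0$. Its speed and the derivatives of its curvature are then locally bounded too. So the flow converges locally smoothly to a surface properly immersed in $U$. The limit is invariant under dilations, hence is a cone, and its link is the limit of the curves $a_i^{-1}(M\cap\{r=a_i\})$ away from $S$.

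Along a flow line of $\nabla r/|\nabla r|^2$ we have
\begin{equation}\label{eqn:drift}
\left|\frac{d\omega}{dr}\right|=\frac{2h}{r^2|\nabla r|}.
\end{equation}
By (1), a forward flow line that starts far out over a compact subset of $\Sph^{N-1}\setminus S$ therefore continues to infinity. So for large $i$ the part of $\{r=a_i\}$ over that compact set belongs to $\Gamma_{a_i}$. By Lemma \ref{lem:curves} the link has finite total curvature. It has finite length because it lies on the unit sphere. Each of its components is closed or is an arc with limit endpoints in $S$. A closed component, or an arc whose endpoints coincide, has total curvature at least $\pi$. An arc joining distinct points of $S$ has length bounded below. Hence there are finitely many components.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bmc}]
Suppose that the curvature estimate fails. Then there are self-shrinkers $\Sigma_i$ with $h\leq H_i$, and points $p_i\in\Sigma_i$, such that $r(p_i)/(1+H_i)\to\infty$ and $|A(p_i)|/(1+H_i)\to\infty$. We may assume that $\omega(p_i)\to\vv$. On the flows $\sqrt{-t}\,\Sigma_i$ in $B_1(\xx(p_i))\times[-2,-1]$ we have $h\leq H_i$ and $\xx^\perp=2t\HH$. Hence the normal part of the constant vector $\omega(p_i)$ is at most $(4H_i+1)/r(p_i)\to0$ there.

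Choose a point that maximizes the product of $|A|$ and the parabolic distance to the parabolic boundary of this cylinder. Rescale so that $|A|=1$ at that point; the scaling factor is at least $|A(p_i)|$. A subsequence converges smoothly, near the chosen points, to a flow with $\HH=0$, $\vv^\perp=0$ and $|A|=1$ at one point. But $\vv^\perp=0$ implies $A(\vv,\cdot)=0$, so $|A|=|\HH|$ in dimension two. This is a contradiction.

By \eqref{eqn:basic}, $r$ has no critical point where $r>2H_0$. So $\Sigma$ has finite topology, and each large level set of an end $M$ is a single circle. Let $S$ be the set defined in the proof of Theorem \ref{thm:ends}. If $S$ is empty, alternative (1) holds. Otherwise let $\vv\in S$ and let $a=\lambda_i\to\infty$.

By \eqref{eqn:drift}, the backward flow carries any path in $M\cap\{r\geq a,\ |\omega-\vv|<\Lambda/a\}$ to a path in
\[
\Gamma=\Gamma_a\cap\{|\omega-\vv|<(\Lambda+4H_0)/a\}.
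\]
The image of $\Gamma$ has bounded diameter. If $\sup_\Gamma|A|$ tended to zero along a subsequence, then by \eqref{eqn:level} the components of $\Gamma$ would eventually be arcs of total curvature at most $\eta$. Lemma \ref{lem:pseudo} would then give $\vv\notin S$. Hence there are points $q_i\in\Gamma_{\lambda_i}$, at bounded distance from $\lambda_i\vv$, at which $|A|$ is bounded away from zero.

Since $A$ is bounded, a subsequence of the immersions $M-\lambda_i\vv$, pointed at $q_i$, converges smoothly to a complete nonflat surface. By \eqref{eqn:shrinker}, $\vv$ is tangent to the limit, which is therefore a product $\RR\vv\times\gamma$. The flows $\sqrt{-t}\,\Sigma-\lambda_i\vv$ are parabolic rescalings of $\sqrt{-t}\,\Sigma$ about $(\vv,0)$, and $\Sigma$ has quadratic area growth by Lemma \ref{lem:energy}. By Huisken's monotonicity formula \cite{Hu}, the limit is a self-shrinker of finite Gaussian area.

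So $\gamma$ is a complete self-shrinking curve other than a line. It is planar by uniqueness for its differential equation. It is bounded because $|k|e^{-|\xx|^2/4}$ is a nonzero constant along it \cite{AL}, while $|k|\leq|\xx|/2$. Having finite Gaussian length, it is closed. Finally, $r-\lambda_i$ converges to $\la\xx,\vv\ra$ in the limit. So each level set of $M$ with $r-\lambda_i$ bounded contains a closed curve near a translate of $\gamma$. The level set is connected, so it equals that curve. Thus all of $M-\lambda_i\vv$ converges, and alternative (2) holds.
\end{proof}

\appendix

\section{}
We prove part (1) of Proposition \ref{prop:sharp} by perturbing a solution of the heat equation. The graph $x_3=u(x_1,x_2)$ is a self-shrinker exactly when
\[
\Delta u-\frac{u_iu_ju_{ij}}{1+|\nabla u|^2}=\tfrac12(x_1u_1+x_2u_2-u).
\]
Let $\mu=(2/R)^{1/2}$, $x_1=R+t$, $x_2=\mu y$ and $u=\mu e^tw(t,y)$. Put $D=(\mu\partial_t,\partial_y)$ and
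\[
\mathcal P=\mu^2\partial_t^2+\partial_y^2-\partial_t-1,\qquad\mathcal N(v)=\frac{D_iv\,D_jv\,D_iD_jv}{1+|Dv|^2}.
\]
The equation becomes
\[
\mathcal Pw=\mathcal R(w):=e^{-t}\mathcal N(e^tw)+\tfrac12\mu^2\bigl((t-4)w_t+(t-3)w+yw_y\bigr).
\]
Let $\chi\in C_c^\infty(-3,3)$ equal $1$ on $[-2,2]$. Let $F=-g(t)e^{-y^2}$, where $g\in C_c^\infty(-5,-4)$ is nonnegative and not identically zero. We solve
\begin{equation}\label{eqn:fixed}
\mathcal Pw=\chi(t)\chi(\mu y)\mathcal R(w)+\alpha F\quad\mbox{on }\RR^2.
\end{equation}

The symbol of $\mathcal P$ has modulus at least $c(1+|\xi_1|+\mu^2\xi_1^2+\xi_2^2)$. So the norm $\|w\|=\|\mathcal Pw\|_{H^2}$ controls the $H^2$ norms of $w$, $w_t$, $Dw$ and $D^2w$, uniformly for $\mu\leq1$. The space $H^2(\RR^2)$ is an algebra embedded in $C^0$, and $\mu^2y\chi(\mu y)=O(\mu)$ in $C^2$. Hence on the ball $\|w\|\leq2\alpha\|F\|_{H^2}$ the right side of \eqref{eqn:fixed}, as a map into $H^2$, has Lipschitz constant $O(\alpha^2+\mu)$. For all small $\alpha$ and $\mu$ the contraction principle gives a solution with
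\[
\|w-\alpha\mathcal P^{-1}F\|\leq C\alpha(\alpha^2+\mu).
\]
For fixed $\mu$ it lies in $H^4$. By elliptic regularity it defines a smooth self-shrinking graph over $\{|x_1-R|<2,\ |x_2|<2\}$. Let $\xx_0=(R,0,u(R,0))$ and let $\Sigma$ be the part of this graph in $B_1(\xx_0)$. Then
\[
|\nabla u|\leq C\alpha,\qquad|A|\leq C\alpha/\mu,\qquad\int_\Sigma|A|^2\leq C\alpha^2/\mu.
\]
In particular \eqref{eqn:strict} holds for large $R$.

As $\mu\to0$, dominated convergence of the Fourier transforms shows that $\mathcal P^{-1}F$ converges in $C^2$ to the tempered solution of $(\partial_t-\partial_y^2+1)w_0=ge^{-y^2}$. By Duhamel's formula, $w_0(0,\cdot)$ is a positive superposition of centered Gaussians. Thus $\partial_y^2w_0(0,0)<0$ and $\partial_yw_0(0,1)<0=\partial_yw_0(0,0)$. For small $\alpha$ and $\mu$ we conclude that $|A(\xx_0)|\geq c\alpha/\mu$, and that the tangent planes over $(R,0)$ and $(R,\mu)$ differ by at least $c\alpha$. These two points lie in the same component of $\Sigma\cap B_{2\mu}(\xx_0)$.

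Now take $\alpha=c'\kappa^{1/2}R^{-1/4}$, with $c'$ so small that \eqref{eqn:total} holds. Then choose $c_1$ small, and finally $C_1$ large. Since $\delta^2/\kappa=c_1^2R^{-1/2}$ is a fixed multiple of $\mu$, all the assertions follow. \qed

\section{}
We prove part (2) of Proposition \ref{prop:sharp} by resolving the branch point of a triply covered plane, on the model of Enneper's surface. Write $\RR^3=\CC\times\RR$, and consider maps $X=(U,\xi)$ of class $C^{3,1/2}$ on the closed unit disk, with complex coordinate $\zeta$. Let $\lambda=e^{-|X|^2/4}$. The map $X$ is harmonic for the metric $e^{-|\xx|^2/4}\delta_{ij}$ when
\begin{equation}\label{eqn:harmonic}
\dive(\lambda\nabla X)+\tfrac14\lambda|\nabla X|^2X=0.
\end{equation}
In that case $X$ is smooth in the interior, and its Hopf differential
\[
\Psi(X)=\lambda\bigl(U_\zeta\overline{U_{\bar\zeta}}+\xi_\zeta^2\bigr)
\]
is holomorphic. A harmonic immersion with $\Psi=0$ is minimal for this metric, hence a self-shrinker. Fix $R'>R+4$ and start from $X_0=(U_0,0)$, where $U_0=R'+4\zeta^3$. This map is harmonic and $\Psi(X_0)=0$.

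By reflection symmetry the linearization of \eqref{eqn:harmonic} at $X_0$ splits. Up to constant factors its two parts are
\[
\partial_\zeta(\lambda\dot U_{\bar\zeta})\qquad\mbox{and}\qquad\dive(\lambda\nabla\dot\xi)+\tfrac14\lambda|\nabla U_0|^2\dot\xi.
\]
The first has a bounded right inverse on H\"older spaces, given by the Cauchy--Green operators. The second annihilates $\ell=\operatorname{Re}U_0>0$. For $\dot\xi=\ell w$ it equals $\ell^{-1}\dive(\lambda\ell^2\nabla w)$, so its Dirichlet problem is uniquely solvable. Hence the harmonic maps near $X_0$ form a smooth Banach manifold $\mathcal M$, whose tangent space at $X_0$ is the kernel of these operators.

We claim that $\dot\xi_\zeta(0)$ and $\dot\xi_{\zeta\zeta}(0)$ can be prescribed arbitrarily in this kernel. As $\ell=R'+O(|\zeta|^3)$, it suffices to show this for $w$. We use Rad\'o's nodal argument. Take the boundary values of $w$ in the span of $\cos j\vartheta$ and $\sin j\vartheta$, $j=1,2$. Suppose that $w\not\equiv0$ and $w_\zeta(0)=w_{\zeta\zeta}(0)=0$. By the equation, $w-w(0)$ then vanishes to order at least three at $0$. By the maximum principle it changes sign at least six times on the boundary, which is impossible for a trigonometric polynomial of degree two. So the linear map $w\mapsto(w_\zeta(0),w_{\zeta\zeta}(0))$ is injective on this four-dimensional real space, and hence onto $\CC^2$. Fix an element $\xi_*$ of the kernel with $(\xi_*)_\zeta(0)=0$ and $(\xi_*)_{\zeta\zeta}(0)=1$.

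On $\mathcal M$ define
\[
\mathcal G(X)=\bigl(\Psi-\Psi(0)-\Psi'(0)\zeta,\ U_\zeta(0),\ U_{\zeta\zeta}(0),\ \xi_\zeta(0)\bigr).
\]
The first entry lies in the space of holomorphic $C^{2,1/2}$ functions divisible by $\zeta^2$, and its derivative at $X_0$ is $12\zeta^2\lambda\overline{\dot U_{\bar\zeta}}$. By solving a $\bar\partial$-equation we can make $\lambda\overline{\dot U_{\bar\zeta}}$ equal any holomorphic $C^{2,1/2}$ function. Adding a holomorphic polynomial to $\dot U$ adjusts the next two entries, and the claim handles the last. So $\mathcal G$ is a submersion at $X_0$. Since $(0,\xi_*)$ lies in the kernel of its derivative, there is a smooth curve in $\mathcal G^{-1}(0)$ of the form
\[
X_t=X_0+t(0,\xi_*)+O(t^2)\quad\mbox{in }C^{3,1/2}.
\]
The vanishing of the last three entries of $\mathcal G$ forces $\Psi(0)=\Psi'(0)=0$. Thus $\Psi(X_t)\equiv0$.

Let $q=\overline{U_{\bar\zeta}}$, which is $O(t^2)$ in $C^1$. Applying $\partial_\zeta^2$ to $U_\zeta q+\xi_\zeta^2=0$ at the origin gives $U_{\zeta\zeta\zeta}(0)q(0)+2\xi_{\zeta\zeta}(0)^2=0$. Hence $q(0)=-t^2/12+O(t^3)$. So, for small $t\neq0$, the function $q$ has no zero in a fixed disk about the origin, and the conformal map $X_t$ is an immersion there. Elsewhere $X_t$ is an immersion because $X_0$ is.

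Let $\xx_0=X_t(0)$ and $\Sigma=X_t^{-1}(B_1(\xx_0))$. This is a self-shrinker properly immersed in $B_1(\xx_0)$. As $t\to0$, the integral of $h^2=|\xx^\perp|^2/4$ over the whole disk tends to zero by dominated convergence, and the total geodesic curvature of the boundary tends to $6\pi$. By the Gauss--Bonnet formula, the integral of $|A|^2$ over the disk tends to $8\pi$. Finally, the area of the component of $\Sigma\cap B_{r_0}(\xx_0)$ through $\zeta=0$ tends to $3\pi r_0^2$. A graph in that ball with gradient at most $1$ has area at most $\sqrt2\,\pi r_0^2$. So any sufficiently small $t\neq0$ gives the required example. \qed

\end{document}
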